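# Directed type theory is the internal language of finitely complete (∞,2)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an internal language theorem for directed type theory. The type theory has dependent sums, identity types, and the extension types of Riehl and Shulman. Every type is required to be a Rezk type, that is, a synthetic ∞-category. We show that the homotopy theory of theories in this language is equivalent to the ∞-category of finitely complete (∞,2)-categories. With function types added, the same holds for cartesian closed ones. It follows that a theory presents the (∞,2)-category freely generated by its constants, and that the operations definable on a type are exactly those of an ∞-category. In dimension two we obtain an internal language for bicategories with finite limits.

**Keywords:** directed type theory; dependent types; internal language; (∞,2)-category; strictification

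## 1. Introduction

Martin-Löf type theory with sums and identity types is the internal language of finitely complete (∞,1)-categories. This was conjectured by Kapulkin and Lumsdaine [KL18] and proved by Nguyen and Uemura [NU22], after work of Kapulkin and Szumiło [KS19]. It gives an exact meaning to the slogan that types are ∞-groupoids.

Ahrens, North, and Van der Weide [ANW23] ask for a type theory in which ∞-categories take the place of ∞-groupoids. They name three ingredients: a judgment of directed reductions, a type former for homomorphisms, and a general notion of model. They supply the first and third in dimension two and prove soundness, leaving hom-types and completeness open. Here we treat all three ingredients for ∞-categories, and we prove the directed counterpart of the theorem above.

### 1.1 Desiderata for a Directed Internal Language

Since ∞-categories form an (∞,2)-category, models of directed type theory should be (∞,2)-categories. Substitution should be pullback, and the type of arrows in $A$ should be the cotensor of $A$ by $\Delta^1$. The basic models are therefore the finitely complete (∞,2)-categories. We ask for the following.

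- **L1:** Every finitely complete (∞,2)-category is presented by a model with strict substitution.
- **L2:** A theory presents the finitely complete (∞,2)-category freely generated by its constants.
- **L3:** Interpretations of theories correspond to functors preserving finite limits, coherently in all dimensions.

Our syntax is the simplicial type theory of Riehl and Shulman [RS17], without Π-types and universes, and with rules saying that every type is Rezk. We call it *Rezk type theory* ($\mathsf{RTT}$). A reduction is a term depending on a variable of shape $\Delta^1$, and hom-types internalize reductions. There are finitely many rule schemes, and none of them lists higher coherences.

### 1.2 Results

The closed types of a model $M$ form an (∞,2)-category $SM$. Let $\mathsf{Mod}$ be the category of models and $\mathsf{Th}$ the full subcategory of theories. Let $W$ be the class of morphisms that are surjective on types and terms in contexts without shape variables.

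**Theorem 1.1.** *The functor $S$ induces equivalences of ∞-categories*
$$\mathsf{Th}[W^{-1}]\simeq\mathsf{Mod}[W^{-1}]\simeq\mathsf{Lex},$$
*where $\mathsf{Lex}$ is the ∞-category of small finitely complete (∞,2)-categories and functors preserving finite limits. If dependent function types with closed domain are added, the same holds for cartesian closed finitely complete (∞,2)-categories and functors that also preserve exponentials.*

This gives L1 and L3, and L2 is Corollary 9.1. We also compute the theory of a single type (Corollary 9.2) and specialize to bicategories (Corollary 9.3).

The main step is a relative strictification theorem (Theorem 7.5): every morphism $D\to SN$ of $\mathsf{Lex}$ is presented by a strict fibration of models $M\to N$. We build $M$ by gluing $N$ with presheaves on $D$. The construction does not need right properness, which the Joyal model structure lacks.

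### 1.3 Foundations

We work in classical set theory with choice, and use Grothendieck universes to handle large categories. As in [KL18], the syntax is presented algebraically, so term models are by definition free models. The proofs have not been formalized.

### 1.4 Synopsis

Sections 2 and 3 cover related work and background. Section 4 defines $\mathsf{RTT}$. Section 5 constructs $S$, and Section 6 studies fibrations of models. Section 7 proves strictification, and Section 8 deduces Theorem 1.1. Section 9 gives consequences and variations.

## 2. Related Work

### 2.1 Undirected Type Theory

Garner [Gar09] proves soundness and completeness for a two-dimensional type theory with invertible 2-cells. Beyond the finitely complete case cited above, Cherradi [Che25] treats locally cartesian closed ∞-categories. Maruyama [Mar26] and Petrowitsch [Pet26] treat elementary ∞-toposes. None of these results involves non-invertible 2-cells.

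### 2.2 Directed Type Theory

The theories of Licata and Harper [LH11], North [Nor19], and Chu and North [CN26] are interpreted in 1-categories. Fiore and Saville [FS19] give an internal language for cartesian closed bicategories, without dependent types.

Simplicial type theory is interpreted in simplicial objects of any ∞-topos [RS17, Wei22]; see [CRS26] for directed univalence in those models. These are soundness results for particular models. Buchholtz and Weinberger [BW23] show that Rezk types have closure properties like those of the ∞-cosmoi of Riehl and Verity [RV22], and our Lemma 5.1 is a version of this observation. Cisinski, Cnossen, Nguyen, and Walde [CCNW] develop an axiomatic theory in which all types are ∞-categories.

### 2.3 Methods

Our fibrations of models are adapted from [KL18]. Proving an equivalence through an approximation property follows [KS19] and [Cis19, §7.6]. Gluing of models with identity types is due to Shulman [Shu15], and Maruyama [Mar26] also glues prescribed models with presheaves. We split the glued model by the local universes method of Lumsdaine and Warren [LW15].

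**Summary.** To our knowledge, no type theory was previously known to satisfy L1–L3 for (∞,2)-categories.

## 3. Preliminaries

Simplicial sets carry the Joyal model structure, which is cartesian. *Enriched* means enriched in simplicial sets. For $f:Y\to Y'$ and an inclusion $i:K\subset L$, we write
$$i\pitchfork f:\;Y^L\to Y^K\times_{Y'^K}Y'^L .$$
We use the following facts.

- **(P1)** A map is an inner fibration if it lifts against the pushout-products of $\Lambda^2_1\subset\Delta^2$ with all $\partial\Delta^n\subset\Delta^n$. A map of quasi-categories is a fibration, called an *isofibration*, exactly when it is an inner fibration that lifts isomorphisms [Lur09, 2.3.2.1, 2.4.6.5].
- **(P2)** Enriched categories form a model category. Its weak equivalences are the functors that are weak equivalences on homs and essentially surjective on homotopy categories. The fibrant objects are those whose homs are quasi-categories. A functor between them is a fibration exactly when it is an isofibration on homs and lifts isomorphisms of homotopy categories [Lur09, A.3.2.4, A.3.2.24], [Law17]. The localization is the ∞-category $\mathsf{Cat}_{(\infty,2)}$.
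- **(P3)** Enriched presheaves on a small enriched category carry the enriched *injective* model structure. Its cofibrations are the monomorphisms and its weak equivalences are levelwise [Lur09, A.3.3.2]. Its fibrations are in particular levelwise fibrations.

In any model category, the pullback of a weak equivalence between fibrant objects along a fibration is a weak equivalence. We use this without comment.

Let $\mathbb I$ be the simplicial set with edges $f:0\to1$ and $g,h:1\to0$, and two triangles witnessing $g\circ f=\mathrm{id}$ and $f\circ h=\mathrm{id}$. It is weakly contractible and its homotopy category is a groupoid, so $\{0\}\subset\mathbb I$ is a trivial cofibration. Every isomorphism in a quasi-category extends to a map from $\mathbb I$.

**Definition 3.1.** An (∞,2)-category is **finitely complete** if it has a terminal object, pullbacks, and cotensors by $\Delta^1$, each with its universal property on hom-∞-categories. It is **cartesian closed** if moreover any objects $a,b$ admit a map $b^a\times a\to b$ inducing equivalences $\mathrm{Hom}(c,b^a)\simeq\mathrm{Hom}(c\times a,b)$.

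We prove both parts of Theorem 1.1 at once. In the *cartesian closed case*, $\mathsf{Lex}$ denotes the subcategory of $\mathsf{Cat}_{(\infty,2)}$ given by cartesian closed finitely complete objects and functors preserving limits and exponentials.

## 4. The Type Theory $\mathsf{RTT}$

### 4.1 Shapes and Contexts

A **shape** is a simplicial subset of a cube $(\Delta^1)^n$. These are the subobjects defined by the topes of [RS17], and we read entailment of topes as inclusion. A **map of shapes** is a simplicial map each of whose coordinates is a constant or a projection. The category $\mathbb S$ of shapes has finite products.

We regard $\Delta^n$ as the shape $t_1\geq\dots\geq t_n$. Every simplicial map from $\Delta^n$ to a shape is then a map of shapes. The image of a nondegenerate $k$-simplex of a cube is isomorphic to $\Delta^k$ in $\mathbb S$.

Let $M$ be a functor from $\mathbb S^{\mathrm{op}}$ to contextual categories. A **context** of $M$ *over* $\Phi$ is an object of $M(\Phi)$. It is the algebraic form of
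$$t:\Phi,\ x_1:A_1,\ \dots,\ x_n:A_n .$$
The Grothendieck construction makes these contexts into a category with families, also written $M$. A shape is a context with $n=0$. A map from a context over $\Phi$ to a shape $\Psi$ is just a map of shapes $\Phi\to\Psi$. Every context $\Theta$ has a product $\Theta\times\Psi$ with every shape.

A context is **plain** if it lies over $\Delta^0$. A type is **closed** if it lies over the terminal context $1$. We identify a closed type $A$ with the context $1.A$, and we suppress weakenings.

### 4.2 Rules

**Definition 4.1.** A **model** of $\mathsf{RTT}$ is a functor $M$ as above with the following structure, strictly stable under all substitutions.

- **R1 (sums).** There are a unit type and $\Sigma$-types, with judgmental $\beta$ and $\eta$.
- **R2 (identity).** There are identity types with reflexivity and based path induction $\mathsf J$, with its judgmental computation rule.

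A **contraction** of a type $A$ over $\Theta$ consists of a term $c:A$ and a term of $\mathsf{Id}_A(c,x)$ over $\Theta,x:A$.

- **R3 (gluing).** Over the empty shape, each type has exactly one term. Over $\Phi_1\cup\Phi_2$, terms correspond by restriction to pairs of terms over $\Phi_1$ and $\Phi_2$ that agree over $\Phi_1\cap\Phi_2$.
- **R4 (extension types).** Let $\Phi\subset\Psi$ be shapes, $A$ a type over $\Theta\times\Psi$, and $a$ a term of $A$ over $\Theta\times\Phi$. There is a type $\langle\Pi_\Psi A\mid a\rangle$ over $\Theta$, with a bijection between its terms and the terms of $A$ that restrict to $a$. We write $\Pi_\Psi A$ when $\Phi$ is empty.
- **R5 (extensionality).** A contraction of $A$ yields a contraction of $\langle\Pi_\Psi A\mid a\rangle$.

Put $\mathsf{hom}_A(a,b)=\langle\Pi_{\Delta^1}A\mid[a,b]\rangle$. Let $\mathsf{Iso}_A(a,b)$ be the iterated sum of three hom-types and two extension types over $\Delta^2$ that describes diagrams of shape $\mathbb I$ from $a$ to $b$.

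- **R6 (Segal and Rezk).** Let $A$ be a type over $\Theta$. For each term $a:A$ over $\Theta\times\Lambda^2_1$, there is a contraction of $\langle\Pi_{\Delta^2}A\mid a\rangle$. For each term $a:A$ over $\Theta$, there is a contraction of $\Sigma_{b:A}\mathsf{Iso}_A(a,b)$.

In the cartesian closed case we add one more rule.

- **R7 (functions).** For $C$ closed and $B$ over $\Theta\times C$, there is a type $\Pi_CB$ over $\Theta$, with a bijection between its terms and those of $B$. A contraction of $B$ yields one of $\Pi_CB$.

**Morphisms** of models preserve all this structure strictly.

We use two standard consequences of R1 and R2. First, $\Sigma_b\mathsf{Id}_A(a,b)$ has a contraction. Second, contractions *cancel*: if $A$ and $\Sigma_AB$ have contractions, then so does $B$.

**Lemma 4.2.** *Let $\Theta$ lie over $\Psi$. Terms of a type over $\Theta$ correspond to compatible families of terms over the restrictions of $\Theta$ along all simplices $\Delta^n\to\Psi$.*

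*Proof.* The claim is clear if $\Psi$ is isomorphic to a simplex, and holds by R3 if $\Psi$ is empty. Otherwise $\Psi$ is a union of two proper subshapes. Apply R3 and induction on the number of nondegenerate simplices. ∎

### 4.3 Theories

Models form a finitary essentially algebraic class, so $\mathsf{Mod}$ is locally finitely presentable. In particular, we can freely adjoin to a model a type over a plain context, or a term of such a type.

**Definition 4.3.** A **theory** is a model obtained from the initial model by a well-ordered sequence of such adjunctions. A morphism $f:M\to N$ is a **trivial fibration** if the maps
$$\mathrm{Ty}(\Gamma)\to\mathrm{Ty}(f\Gamma),\qquad \mathrm{Tm}(\Gamma,A)\to\mathrm{Tm}(f\Gamma,fA)$$
are surjective for every plain $\Gamma$ and every $A$ over it.

Thus a theory is the term model of a signature of constants, and $W$ is the class of trivial fibrations. Every trivial fibration onto a theory has a section. The small object argument gives a functor $Q:\mathsf{Mod}\to\mathsf{Th}$ with natural trivial fibrations $QM\to M$.

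## 5. The (∞,2)-Category of a Model

Fix a model $M$. Its plain contexts form an enriched category with
$$\mathrm{Hom}(\Gamma,\Theta)_n=M(\Gamma\times\Delta^n,\Theta).$$
By Lemma 4.2, maps from a shape $\Psi$ to $\mathrm{Hom}(\Gamma,\Theta)$ are substitutions $\Gamma\times\Psi\to\Theta$.

Let $SM$ be the full enriched subcategory of closed types. By R1, every plain context is isomorphic to a closed type, so we also treat plain contexts as objects of $SM$.

A **display map** is a map of plain contexts that is isomorphic, over its codomain, to a projection $\Theta.A\to\Theta$. It is **trivial** if $A$ has a contraction. A map $e$ is an **equivalence** if every $\mathrm{Hom}(\Gamma,e)$ is a weak equivalence.

**Lemma 5.1.**

1. *Display maps include the isomorphisms and the maps $\Theta\to1$, are closed under composition, and have enriched pullbacks along all maps. Trivial display maps are stable under pullback, and $\mathrm{Hom}(\Gamma,-)$ sends them to trivial Kan fibrations.*
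2. *Enriched cotensors by finite simplicial sets exist. If $q$ is a display map and $i$ is an inclusion of finite simplicial sets, then $i\pitchfork q$ is a display map.*
3. *The homs are quasi-categories, and $\mathrm{Hom}(\Gamma,-)$ sends display maps to isofibrations.*
4. *Every map factors as an equivalence followed by a display map.*
5. *A display map is trivial if and only if it is an equivalence.*

*Proof.* (1) Only the last claim needs an argument. A lifting problem against $\partial\Delta^n\subset\Delta^n$ consists of a map $\sigma:\Gamma\times\Delta^n\to\Theta$ and a term $a$ of $A[\sigma]$ over $\Gamma\times\partial\Delta^n$. By R5, $\langle\Pi_{\Delta^n}A[\sigma]\mid a\rangle$ has a contraction, and its center is a solution.

(2) For a shape $\Psi$, put $1^\Psi=1$ and $(\Theta.A)^\Psi=\Theta^\Psi.\Pi_\Psi A[\mathrm{ev}]$. By R4, $\mathrm{Hom}(\Gamma,\Theta^\Psi)\cong\mathrm{Hom}(\Gamma,\Theta)^\Psi$.

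Let $i:\Phi\subset\Psi$ be shapes and $q:\Theta.A\to\Theta$. The codomain of $i\pitchfork q$ carries a generic map $\sigma$ from its product with $\Psi$ to $\Theta$, and a generic partial term $a$. The map $i\pitchfork q$ is isomorphic to the projection of $\langle\Pi_\Psi A[\sigma]\mid a\rangle$. The general case follows by attaching simplices one at a time, since each attachment gives a pullback of the case $\partial\Delta^n\subset\Delta^n$.

(3) Let $i:K\subset L$ be $\Lambda^2_1\subset\Delta^2$ or $\{0\}\subset\mathbb I$. By R6, $\Theta^L\to\Theta^K$ is a trivial display map for every closed type, hence for every plain $\Theta$. For a display map $q:\Theta'\to\Theta$, consider
$$\Theta'^L\xrightarrow{\ i\pitchfork q\ }\Theta'^K\times_{\Theta^K}\Theta^L\longrightarrow\Theta'^K .$$
The composite and the second map are trivial, and the first is a display map. By cancellation, $i\pitchfork q$ is trivial. By (1), $\mathrm{Hom}(\Gamma,q)$ lifts against the pushout-products of $i$ with all boundary inclusions. So it is an inner fibration, and the case $\Theta=1$ shows that the homs are quasi-categories. It also lifts isomorphisms, so (P1) applies.

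(4) Factor $\Gamma\to\Theta$ through $\Gamma\times_\Theta\Theta^{\mathbb I}$. The first map is a section of a trivial display map. The second is a composite of display maps through $\Gamma\times\Theta$.

(5) One direction is (1). If $q:\Theta.A\to\Theta$ is an equivalence, then every $\mathrm{Hom}(\Gamma,q)$ is a trivial Kan fibration. So $q$ has a section $c$, and there is an $\mathbb I$-path over $\Theta$ from $cq$ to the identity. This path is a term of $\mathsf{Iso}_A(c,x)$ over $\Theta,x:A$. By R6 it yields a term of $\mathsf{Id}_A(c,x)$. ∎

**Proposition 5.2.** *$S$ is a functor $\mathsf{Mod}\to\mathsf{Lex}$.*

*Proof.* By (3), pullbacks of display maps are homotopy pullbacks on all homs. By (4), they supply all pullbacks. Cotensors exist by (2). In the cartesian closed case, R7 gives $\mathrm{Hom}(\Gamma,\Pi_CB)\cong\mathrm{Hom}(\Gamma\times C,B)$ for closed $B$. Morphisms of models preserve these constructions. ∎

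Next we cut a model down to a prescribed class of objects. Some care is needed, because types over shapes are not objects of $SM$.

**Lemma 5.3.** *Let $R$ be a class of plain contexts that contains $1$ and is closed under equivalence, pullbacks of display maps, and cotensors by $\Delta^1$. In the cartesian closed case, let it also be closed under exponentials.*

*Then $M$ has a submodel $M_R$, containing all terms of its types, whose plain contexts lie in $R$. A type $B$ over a plain context $\Theta$ of $M_R$ belongs to $M_R$ exactly when $\Theta.B\in R$.*

*Proof.* The class $R$ is closed under all finite cotensors. Indeed, $\Theta^{\Delta^n}$ is equivalent to the cotensor by the spine, which is an iterated pullback of $\Theta^{\Delta^1}$. We can then attach simplices.

An *arity* $I$ is a shape $K$. In the cartesian closed case it is a pair of a shape $K$ and a closed type $C\in R$, and we put $\Gamma\times I=\Gamma\times C\times K$ and $\Pi_I=\Pi_C\Pi_K$. Call a type $B$ over any context $\Theta$ *good* if
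$$\Gamma.\Pi_IB[\sigma]\in R\quad\text{for all }\Gamma\in R,\text{ all arities }I,\text{ and all }\sigma:\Gamma\times I\to\Theta .$$
Goodness is stable under substitution.

Suppose $\Theta\in R$. If $B$ is good, then $\Theta.B\in R$, by taking $I=\Delta^0$ and $\sigma=\mathrm{id}$. Conversely, if $\Theta.B\in R$, then $B$ is good, because $\Gamma.\Pi_IB[\sigma]$ is a pullback of the display map $(\Theta.B)^I\to\Theta^I$.

It remains to check closure under the type formers; we omit $\sigma$. The unit type is good. Let $A$ and $B$ be good.

- *Sums.* We have $\Gamma.\Pi_I\Sigma_AB\cong(\Gamma.\Pi_IA).\Pi_IB$. This lies in $R$, by goodness of $A$ and then of $B$.
- *Extension types.* The context $\Gamma.\Pi_I\langle\Pi_\Psi B\mid b\rangle$ is the pullback of the display map $\Gamma.\Pi_{I\times\Psi}B\to\Gamma.\Pi_{I\times\Phi}B$ along the map from $\Gamma$ given by $b$.
- *Functions.* We have $\Pi_I\Pi_CB\cong\Pi_{I\times C}B$, and $I\times C$ is an arity up to isomorphism.
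- *Identity types.* The contexts $\Gamma_1=\Gamma.\Pi_IB$ and $\Gamma_2=\Gamma_1.\Pi_IB$ lie in $R$. Let $x,y$ be their generic terms of $B$. Then
$$\Gamma_3=\Gamma_2.\Pi_I\mathsf{Id}(x,y)\cong\Gamma_1.\Pi_I\Sigma_y\mathsf{Id}(x,y).$$
By extensionality, $\Gamma_3\to\Gamma_1$ is a trivial display map, so $\Gamma_3\in R$. Finally, $\Gamma.\Pi_I\mathsf{Id}(b,b')$ is a pullback of $\Gamma_3\to\Gamma_2$.

Let $M_R$ consist of the telescopes of good types, with all their terms. ∎

## 6. Fibrations of Models

**Definition 6.1.** A morphism $f:M\to N$ is a **weak equivalence** if $Sf$ is an equivalence. It is a **fibration** if the following two conditions hold.

- **(F1)** For plain $\Gamma,\Theta$ and $A$ over $\Theta$, the map
$$m:\mathrm{Hom}(\Gamma,\Theta.A)\to\mathrm{Hom}(\Gamma,\Theta)\times_{\mathrm{Hom}(f\Gamma,f\Theta)}\mathrm{Hom}(f\Gamma,f(\Theta.A))$$
is an isofibration.
- **(F2)** Let $A$ be a type over a plain $\Gamma$, let $B$ be a type over $f\Gamma$, and let $e:f\Gamma.B\to f\Gamma.fA$ be an equivalence over $f\Gamma$. Then there are a type $B'$ and an equivalence $e':\Gamma.B'\to\Gamma.A$ over $\Gamma$, with $fB'=B$ and $fe'=e$.

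By induction on the length of $\Theta$, a fibration induces isofibrations on all homs.

**Lemma 6.2.**

1. *Fibrations are closed under composition and pullback. Every map to the terminal model is a fibration.*
2. *$S:\mathsf{Mod}\to\mathsf{Lex}$ preserves the terminal object and pullbacks of fibrations.*
3. *A morphism is a trivial fibration if and only if it is a fibration and a weak equivalence.*

*Proof.* (1) Closure under composition is immediate. Maps to the terminal model satisfy (F1) by Lemma 5.1(3), and (F2) with $B'=A$.

Let $M\to N$ be a fibration and $N'\to N$ any morphism. The homs of $M\times_NN'$ are pullbacks along isofibrations, hence homotopy pullbacks. So a map in $M\times_NN'$ is an equivalence if both its components are. Condition (F1) is stable under pullback. For (F2), lift to $M$ the image in $N$ of the given data, and pair the lift with the data.

(2) The functor $S$ preserves strict limits. By (P2), (F1), and (F2) with $\Gamma=1$, it sends fibrations to fibrations between fibrant enriched categories. So it sends the square in question to a pullback in $\mathsf{Cat}_{(\infty,2)}$.

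The two projections from $S(M\times_NN')$ preserve finite limits, and exponentials in the cartesian closed case. They also jointly reflect equivalences. So a functor into $S(M\times_NN')$ lies in $\mathsf{Lex}$ exactly when both its components do. Hence the square is a pullback in $\mathsf{Lex}$.

(3) Let $f$ be a trivial fibration. A lifting problem for $m$ against $\partial\Delta^n\subset\Delta^n$ asks us to lift a term of an extension type over $\Gamma$. So $m$ is a trivial Kan fibration. Hence (F1) holds and $Sf$ is fully faithful. It is surjective on objects as well. For (F2), lift first $B$ and then $e$. The lift of $e$ is an equivalence by full faithfulness.

Conversely, let $f$ be a fibration and a weak equivalence. By two-out-of-three, $m$ is a trivial fibration, so terms lift.

Let $B$ be a type over $f\Gamma$. Choose a closed type $C$ and an equivalence $u:fC\to f\Gamma.B$. Since $f$ is a trivial fibration on homs, the composite $fC\to f\Gamma$ lifts to a map $C\to\Gamma$. Factor this lift through an equivalence $w:C\to\Gamma.A$.

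Let $v$ be an inverse of $u$ up to isomorphism. The equivalence $fw\circ v:f\Gamma.B\to f\Gamma.fA$ commutes with the projections up to isomorphism. By Lemma 5.1(3), it is isomorphic to a map strictly over $f\Gamma$. Now (F2) lifts $B$. ∎

## 7. Soundness: Strict Models by Gluing

Fix a model $N$, a small enriched category $D$, and an enriched functor $p:D\to SN$. Until Theorem 7.5 we assume nothing about limits in $D$.

### 7.1 The Glued Category

Let $\widehat N$ be the category of presheaves of sets on all contexts of $N$. We identify contexts with representables. A type or term over $V\in\widehat N$ is a natural family of types or terms, and $V.A$ is the presheaf of pairs. The operations of $N$ extend pointwise to $\widehat N$.

Let $\mathcal E$ be the category of enriched presheaves on $D$, with the injective model structure. These are ordinary presheaves on the category of pairs $(d,n)$, in which a map $(c,m)\to(d,n)$ is an $m$-simplex of $D(c,d)\times\Delta^n$. Restriction along the functor $(d,n)\mapsto pd\times\Delta^n$ gives
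$$P:\widehat N\to\mathcal E,\qquad PV(d)_n=V(pd\times\Delta^n).$$
This functor preserves limits. For a plain context we have $P\Gamma=\mathrm{Hom}(p-,\Gamma)$. For a shape, $P\Psi$ is the constant presheaf $\Psi$.

**Lemma 7.1.** *If a type $A$ over $V\in\widehat N$ has a contraction, then $P(V.A)\to PV$ is a levelwise trivial Kan fibration.*

*Proof.* By Lemma 4.2, a lifting problem consists of an element $v\in V(pd\times\Delta^n)$ and a term of $A(v)$ over $pd\times\partial\Delta^n$. Rule R5 extends the term. ∎

Let $\mathbf G$ be the category of pairs $(V,X)$, where $V\in\widehat N$ and $X\to PV$ is a map in $\mathcal E$. It is the Artin gluing along $P$, so it is a topos, with componentwise finite limits. We regard a shape $\Psi$ as the object $(\Psi,\Psi)$.

For $O=(V,X)$ and a type $A$ over $V$, put
$$A_X=X\times_{PV}P(V.A).$$
A **glued type** over $O$ is a pair $(A,Y)$ of a type $A$ over $V$ and a fibration $f:Y\to A_X$ in $\mathcal E$. Its comprehension is $(V.A,Y)\to O$, and its terms are the sections of this map. Thus a term is a pair $(a,y)$, where $a$ is a term of $A$ and $y:X\to Y$ lifts the section of $A_X$ induced by $a$. Glued types can be pulled back along any map of $\mathbf G$.

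### 7.2 Interpretation of the Rules

**Problem 7.2.** To construct a large model $N^p$ whose types present exactly the glued types over its contexts, such that taking first components is a morphism $N^p\to N$.

**Construction 7.3** (for Problem 7.2). We first interpret each rule over an arbitrary object $O=(V,X)$ of $\mathbf G$. The first component is always given by the operation of $N$, so we only describe the second. The type formers and reflexivity will commute with pullback up to canonical isomorphism.

*Step 1: type formers.*

**Sums.** For the unit type, take the identity fibration. Given $(A,Y)$, and $(B,Z)$ over its comprehension, take the composite
$$Z\to B_Y\to(\Sigma_AB)_X .$$
The second map is a pullback of $f$, so the composite is a fibration. Both constructions have the universal property required by R1.

**Extension types.** Let $i:\Phi\subset\Psi$. Let $(A,Y)$ lie over $O\times\Psi$, with a term $(a,y)$ over $O\times\Phi$. Put $B=\langle\Pi_\Psi A\mid a\rangle$. Evaluation in $N$ gives a map $B_X\times\Psi\to A_{X\times\Psi}$, which agrees with $fy$ on $\Phi$. Together with $y$, it defines a map from $B_X$ to the codomain of $i\pitchfork f$. Take the pullback of $i\pitchfork f$ along this map.

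A term of the resulting glued type is a term $b$ of $A$ extending $a$, together with a lift $X\times\Psi\to Y$ of $b$ extending $y$. This is the bijection of R4, and it holds after every pullback.

**Functions.** Let $(C,Y)$ be a glued type over $1$, and let $(B,Z)$ lie over $O\times(C,Y)$. Evaluation gives a map $(\Pi_CB)_X\to(B_{X\times Y})^Y$. Take the pullback of $Z^Y\to(B_{X\times Y})^Y$ along it. The functor $-\times Y$ preserves monomorphisms and levelwise weak equivalences, so $(-)^Y$ preserves fibrations and trivial fibrations. The bijection of R7 follows as for extension types.

**Identity types.** In $N$, use $\mathsf J$ to define $\iota:\mathsf{Id}_A(a,b)\to\mathsf{Iso}_A(a,b)$, sending $\mathsf{refl}$ to the constant diagram. Applying $P$ gives a map $\mathsf{Id}_A(a,b)_X\to(A_X)^{\mathbb I}$.

For terms $(a,y)$ and $(b,y')$ of $(A,Y)$, take the pullback of $(\{0,1\}\subset\mathbb I)\pitchfork f$ along the map given by $y$, $y'$, and $\iota$. An element over $e$ is thus an $\mathbb I$-path in $Y$ from $y$ to $y'$ lying over $\iota(e)$. Reflexivity is the constant path. It lies over $\iota(\mathsf{refl})$ by the computation rule of $N$.

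To interpret $\mathsf J$, fix $(a,y)$. Let $(V.A.\mathsf{Id}(a,-),H)$ be the context of paths starting at $(a,y)$. The projection factors as
$$H\to\bigl(\Sigma_b\mathsf{Id}_A(a,b)\bigr)_X\to X .$$
The first map is a pullback of the trivial fibration $(\{0\}\subset\mathbb I)\pitchfork f$. The second is a levelwise trivial fibration by Lemma 7.1. Hence the reflexivity section $X\to H$ is a monomorphism and a levelwise weak equivalence, that is, a trivial cofibration.

Now take a motive $(C,Z)$ with a term at reflexivity. Apply $\mathsf J$ in $N$ to obtain a section of $C_H\to H$, and pull back $Z\to C_H$ along it. We obtain a fibration over $H$, and the given term is a section of it over $X$. Extend this section along the trivial cofibration $X\to H$. The result interprets $\mathsf J$ and satisfies the computation rule.

*Step 2: contractions.* Let $(A,Y)$ be a glued type with fibration $f$. We claim:

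- (i) If $f$ is a trivial fibration, then every contraction of $A$ lifts to a contraction of $(A,Y)$.
- (ii) If $(A,Y)$ has a contraction, then $f$ is a trivial fibration.

For (i), the fibrations defining the identity types of $(A,Y)$ are then trivial as well. All objects of $\mathcal E$ are cofibrant, so both terms of the contraction lift.

For (ii), the contraction provides a section of $Y\to X$ and an $\mathbb I$-homotopy from the resulting endomorphism of $Y$ to the identity. So $Y\to X$ is a levelwise weak equivalence. So is $A_X\to X$, by Lemma 7.1. Apply two-out-of-three.

In R5, and in the second part of R7, the premise has a trivial fibration by (ii). By Step 1 the conclusion has one too, and (i) lifts the contraction supplied by $N$.

For the two types in R6, the universal properties in Step 1 identify the fibrations with pullbacks of $i\pitchfork f$. Here $i$ is $\Lambda^2_1\subset\Delta^2$ or $\{0\}\subset\mathbb I$. These are trivial fibrations, so (i) applies again.

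*Step 3: strict stability.* We follow [LW15]. A *split type* over $O$ consists of an object $U\in\mathbf G$, called its local universe, a glued type over $U$, and a map $O\to U$. It presents the pullback of that glued type, and its terms are the terms of this pullback. Substitution is composition. This makes $\mathbf G$ a category with families. Over a representable first component $\Theta$, we choose the comprehension to have first component $\Theta.A$.

Fix a rule. Fix also the local universes, with their glued types, of the types among its premises; for R7, fix the closed type. The remaining data in the premises form a finite list. Each item is a map from some $O'$ to a local universe, or a section of a given map to $O'$. Here $O'$ is built from $O$ and the earlier items by comprehensions and products with fixed objects.

Suppose the earlier items are classified by a map $O\to G$. Then $O'=O\times_GG'$ for a fixed map $G'\to G$, and the next item is classified by a dependent product along $G'\to G$. By induction, all the premises are classified by a map to a single generic object $G$.

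Carry out Step 1 or Step 2 once over $G$, and define the operation in general by substitution along the classifying map. If the conclusion is a type, use $G$ as its local universe. These operations are strictly stable. The computation rule for $\mathsf J$ holds because it holds over $G$. The bijections in R1, R4, and R7 come from the universal properties. Since the operations of $N$ are stable, the first component of every operation is that of $N$.

Let $N^p(\Phi)$ consist of the telescopes of split types over $(\Phi,\Phi)$. It remains to check R3. For a context $(\Theta,X)$ over $\Phi_1\cup\Phi_2$, first components of terms glue in $N$. Second components glue because $X$ is the union of its restrictions to $\Phi_1$ and $\Phi_2$. Over the empty shape, $X$ is empty, so terms are unique.

Every glued type over $O$ is presented by a split type with local universe $O$. Although $N^p$ is large, its sets of terms are small. ∎

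### 7.3 Relative Strictification

Consider the objects $(\Gamma,X)$ of $\mathbf G$ with $\Gamma$ a plain context. They form an enriched category with
$$\mathrm{Hom}\bigl((\Gamma_0,X_0),(\Gamma,X)\bigr)=\mathrm{Hom}(\Gamma_0,\Gamma)\times_{\mathcal E(X_0,P\Gamma)}\mathcal E(X_0,X).$$
Call $(\Gamma,X)$ *fibrant* if $X\to P\Gamma$ is a fibration. In that case $X$ is levelwise a quasi-category, and the projection from the hom above to $\mathrm{Hom}(\Gamma_0,\Gamma)$ is an isofibration. Plain contexts of $N^p$ are fibrant, and the formula computes their homs.

For $d\in D$, put $\tilde d=(pd,D(-,d))$. By the Yoneda lemma,
$$\mathrm{Hom}(\tilde d,(\Gamma,X))\cong X(d).$$
In particular, $d\mapsto\tilde d$ is fully faithful.

**Lemma 7.4.**

1. *A map $(u,v):(\Gamma,X)\to(\Gamma',X')$ of fibrant objects is an equivalence if $u$ is an equivalence and $v$ is a levelwise weak equivalence.*
2. *$N^p\to N$ is a fibration.*

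*Proof.* (1) Factor the map through $(\Gamma,u^*X')$, and fix $O=(\Gamma_0,X_0)$. Under $\mathrm{Hom}(O,-)$, the second factor becomes a pullback of $\mathrm{Hom}(\Gamma_0,u)$ along an isofibration. This is a weak equivalence.

The map $u^*X'\to X'$ is a levelwise weak equivalence, hence so is $X\to u^*X'$. The functor $\mathrm{Hom}(O,(\Gamma,-))$ on $\mathcal E/P\Gamma$ preserves trivial fibrations. By Ken Brown's lemma, it preserves weak equivalences between fibrant objects. This handles the first factor.

(2) For a type $(A,Y)$, the map $m$ in (F1) is a pullback of the fibration $\mathcal E(X_0,Y)\to\mathcal E(X_0,A_X)$.

For (F2), let $(A,Y)$ lie over $(\Gamma,X)$, and let $e:\Gamma.B\to\Gamma.A$ be an equivalence over $\Gamma$. The induced map $B_X\to A_X$ is a levelwise weak equivalence, since both objects are levelwise homotopy pullbacks. Let $Y'$ be the pullback of $Y$ along it. Then $(B,Y')$ is a glued type, and $Y'\to Y$ is a levelwise weak equivalence. Apply (1). ∎

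**Theorem 7.5 (Relative strictification).** *For every model $N$ and every morphism $D\to SN$ in $\mathsf{Lex}$, there are a fibration of small models $M\to N$ and an equivalence $D\simeq SM$ over $SN$.*

*Proof.* By (P2), we can represent the morphism by an enriched functor $p$ from a fibrant and cofibrant $D$. Form $N^p$.

*An embedding of $D$.* For each $d$, choose a factorization
$$D(-,d)\to X_d\to P(pd)$$
into a trivial cofibration and a fibration. Then $jd=(pd,X_d)$ is a closed type of $N^p$. For fibrant $O=(\Gamma,X)$, restriction along $\tilde d\to jd$ gives a natural map
$$\mathrm{Hom}(jd,O)\to X(d).\tag{7.1}$$
It is a trivial fibration, because it is a pullback of
$$\mathcal E(X_d,X)\to\mathcal E(D(-,d),X)\times_{\mathcal E(D(-,d),P\Gamma)}\mathcal E(X_d,P\Gamma).$$

Let $Z$ be the enriched category of commuting squares between the maps $\tilde d\to jd$. It has the objects of $D$, and
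$$Z(c,d)=D(c,d)\times_{X_d(c)}\mathrm{Hom}(jc,jd).$$
By (7.1), $Z\to D$ is a trivial fibration on homs. Since $D(c,d)\to X_d(c)$ is a weak equivalence, $Z\to S(N^p)$ is a weak equivalence on homs. Both functors commute strictly with the maps to $SN$. We have obtained a fully faithful functor of (∞,2)-categories $j:D\to S(N^p)$ over $SN$.

*The embedding preserves the structure.* By Lemma 7.4(1) and (7.1), the projection $\pi:S(N^p)\to SN$ and the functors $\mathrm{Hom}(jc,-)$ jointly reflect equivalences. They all preserve finite limits. So do their composites with $j$, which are $p$ and $D(c,-)$. Hence $j$ preserves finite limits.

In the cartesian closed case, consider the comparison $j(b^a)\to(jb)^{ja}$. It is inverted by $\pi$, because $p$ and $\pi$ preserve exponentials. It is inverted by $\mathrm{Hom}(jc,-)$, because
$$\mathrm{Hom}(jc,j(b^a))\simeq D(c\times a,b)\simeq\mathrm{Hom}(jc\times ja,jb).$$
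So $j$ preserves exponentials.

*Cutting down.* Let $R$ be the class of plain contexts of $N^p$ that are equivalent to some $jd$. It satisfies the hypotheses of Lemma 5.3, and $j$ is an equivalence onto $S((N^p)_R)$. The map $(N^p)_R\to N$ is still a fibration. Indeed, the homs are unchanged, and in (F2) we have $\Gamma.B'\simeq\Gamma.A\in R$.

Finally, we pass to a small submodel. Start with the closed types $jd$. Close countably many times under the type formers, under substitution between the contexts built so far, and under chosen solutions of (F2). Each stage adds a small set of types. Let $M$ consist of these types and all their terms. Then $M\to N$ is a fibration, and $j:D\to SM$ is an equivalence over $SN$. ∎

## 8. Completeness: The Internal Language Theorem

Below, $\mathrm{Map}$ denotes mapping spaces in $\mathsf{Lex}$. We first show that functors out of a theory can be made strict.

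**Lemma 8.1.** *For every theory $T$ and fibration $q:M\to N$, the map*
$$\mathsf{Mod}(T,M)\to\mathsf{Mod}(T,N)\times_{\mathrm{Map}(ST,SN)}\mathrm{Map}(ST,SM)$$
*is surjective on connected components. Here the target is a homotopy pullback.*

*Proof.* By Lemma 6.2, we can pull back along the given map $T\to N$ and assume it is the identity. We are then given a section $s$ of $Sq$ in $\mathsf{Lex}$.

Theorem 7.5 provides a fibration $r:M'\to M$ and an equivalence $e:ST\to SM'$ with $Sr\circ e\simeq s$. The composite $qr$ is a fibration and a weak equivalence. It is therefore a trivial fibration, and it has a section $t$.

Both $St$ and $e$ are sections of the equivalence $S(qr)$, and the space of such sections is contractible. Applying $Sr$ gives a path from $S(rt)$ to $s$ in the space of sections of $Sq$. ∎

To compute mapping spaces we resolve the target. For a semisimplicial model $Y_\bullet$ and a finite semisimplicial set $K$, write $Y(K)$ for the limit of $Y_\bullet$ over the simplices of $K$.

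**Problem 8.2.** Given a theory $Y$, to construct a semisimplicial theory $Y_\bullet$ with $Y_0=Y$ such that every $Y_n\to Y(\partial\Delta^n)$ is a fibration. We also require a cone from $SY$ to $SY_\bullet$ that extends the identity of $SY_0$ and consists of equivalences.

**Construction 8.3** (for Problem 8.2). Suppose the diagram and the cone are defined below degree $n$. If $K$ has dimension less than $n$, then $Y(K)$ is built by successive pullbacks of the fibrations $Y_k\to Y(\partial\Delta^k)$. By Lemma 6.2, $S$ preserves this limit. So the cone induces a morphism $SY\to S(Y(\partial\Delta^n))$.

Theorem 7.5 presents this morphism by a fibration $M\to Y(\partial\Delta^n)$. Put $Y_n=QM$. The map $Y_n\to Y(\partial\Delta^n)$ extends the diagram. The equivalence $SY\simeq SY_n$ over $S(Y(\partial\Delta^n))$ extends the cone. ∎

The face maps of $Y_\bullet$ are composites of pullbacks of fibrations, and they are weak equivalences. Hence they are trivial fibrations.

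**Proposition 8.4.** *Let $\mathcal F$ be a functor from $\mathsf{Lex}$ to spaces that preserves the limits of Lemma 6.2(2). Let $T$ be a theory and $\xi\in\mathcal F(ST)$. Suppose that, for every fibration $M\to N$, the map*
$$\mathsf{Mod}(T,M)\to\mathsf{Mod}(T,N)\times_{\mathcal F(SN)}\mathcal F(SM)\tag{$*$}$$
*induced by $\xi$ is surjective on components. Then $\xi$ induces an equivalence $|\mathsf{Mod}(T,Y_\bullet)|\simeq\mathcal F(SY)$.*

*Proof.* Put $U=\mathsf{Mod}(T,Y_\bullet)$ and $Z=\mathcal F(SY)$. The cone identifies $\mathcal F(SY_\bullet)$ with the constant diagram at $Z$, which gives a map $\varphi:|U|\to Z$. It also identifies $\mathcal F(S(Y(\partial\Delta^n)))$ with $Z^{|\partial\Delta^n|}$.

The hypothesis for the fibration $Y_n\to Y(\partial\Delta^n)$ now says the following. Given $\partial\Delta^n\to U$ and an extension of $|\partial\Delta^n|\to Z$ over $|\Delta^n|$, some filler $\Delta^n\to U$ induces that extension, up to homotopy relative to the boundary.

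Factor $\varphi$ as an inclusion $U\subset K$ of semisimplicial sets followed by an equivalence $\psi:|K|\to Z$. For example, let $K$ be the singular complex of the mapping cylinder of $\varphi$. Induction on the simplices of $K$ gives a retraction $r:K\to U$ with $\varphi\circ|r|\simeq\psi$. Thus $|r|$ has both a right and a left homotopy inverse. So it is an equivalence, and then so is $\varphi$. ∎

We prove a slightly stronger form of Theorem 1.1. Call a subcategory $\mathcal B\subset\mathsf{Lex}$ *replete* if it is given by classes of objects and morphisms invariant under equivalence. Let $\mathsf{Mod}_{\mathcal B}$ and $\mathsf{Th}_{\mathcal B}$ be its preimages under $S$.

**Theorem 8.5 (Internal language).** *For every replete subcategory $\mathcal B\subset\mathsf{Lex}$, the functor $S$ induces equivalences*
$$\mathsf{Th}_{\mathcal B}[W^{-1}]\simeq\mathsf{Mod}_{\mathcal B}[W^{-1}]\simeq\mathcal B .$$
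*Here $W$ may be the class of trivial fibrations or the class of weak equivalences.*

*Proof.* Let $\gamma:\mathsf{Th}_{\mathcal B}\to\mathsf{Th}_{\mathcal B}[W^{-1}]$ be the localization, and let $\bar S$ be the functor induced by $S$. Theorem 7.5 with $N$ terminal, followed by $Q$, shows that $\bar S$ is essentially surjective.

For full faithfulness, fix $Y\in\mathsf{Th}_{\mathcal B}$. Its resolution $Y_\bullet$ lies in $\mathsf{Th}_{\mathcal B}$. By Lemma 8.1 and Proposition 8.4,
$$|\mathsf{Th}(T,Y_\bullet)|\simeq\mathrm{Map}(ST,SY),$$
naturally in $T$. Restrict to the components belonging to $\mathcal B$. Writing $h$ for the Yoneda embedding, we obtain an equivalence
$$\operatorname{colim}_n h(Y_n)\simeq\mathrm{Map}_{\mathcal B}(S-,SY)$$
of presheaves of spaces on $\mathsf{Th}_{\mathcal B}$.

Apply the left Kan extension $\gamma_!$, which preserves colimits and representables. The right side inverts $W$, so it becomes $\mathrm{Map}_{\mathcal B}(\bar S-,SY)$. On the left, all face maps become equivalences. The semisimplex category is weakly contractible [Lur09, 6.5.3.7], so the colimit becomes $h(\gamma Y)$. The resulting equivalence
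$$h(\gamma Y)\simeq\mathrm{Map}_{\mathcal B}(\bar S-,SY)$$
classifies the identity of $SY$. It is therefore the map induced by $\bar S$, and $\bar S$ is an equivalence.

It follows that $\gamma$ inverts all weak equivalences. So $Q$ induces a functor $\mathsf{Mod}_{\mathcal B}[W^{-1}]\to\mathsf{Th}_{\mathcal B}[W^{-1}]$. The trivial fibrations $QM\to M$ show that it is inverse to the inclusion. ∎

## 9. Consequences and Variations

### 9.1 Theories Are Presentations

To interpret a signature in a finitely complete (∞,2)-category, it suffices to give objects and sections. No strictness or further coherence is required.

**Corollary 9.1.** *The empty theory presents the initial object of $\mathsf{Lex}$. Let $T'$ be obtained from a theory $T$ by adjoining one constant, and let $F:ST\to\mathcal C$ be a morphism of $\mathsf{Lex}$. Evaluation at the constant identifies the space of extensions of $F$ to $ST'$ with*

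1. *the space of objects over $F\Gamma$, if the constant is a type over $\Gamma$;*
2. *the space of sections of $F(\Gamma.A)\to F\Gamma$, if it is a term of $A$ over $\Gamma$.*

*Proof.* For the empty theory, Proposition 8.4 applies both to the constant functor at a point and to the functor corepresented by the theory. So these functors agree.

For $T'$, let $\mathcal F(\mathcal C)$ be the space of pairs consisting of a morphism $F:ST\to\mathcal C$ and an object or section as in the statement. This functor preserves the required limits, and the constant gives $\xi\in\mathcal F(ST')$.

We check $(*)$ for a fibration $M\to N$. By Lemma 8.1, we may assume that $F$ comes from a strict lift $T\to M$.

In case (1), Lemma 5.1(3) and (4) represent the remaining data by a display map in $M$, together with an equivalence, strictly over the base, from the prescribed type of $N$ to its image. Condition (F2) gives the required strict lift.

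In case (2), the spaces of sections are the maximal Kan complexes in the strict fibers of isofibrations. By (F1), the map between them is a Kan fibration, which gives the lift.

Proposition 8.4 now identifies both $\mathrm{Map}(ST',SY)$ and $\mathcal F(SY)$ with $|\mathsf{Mod}(T',Y_\bullet)|$. Every $\mathcal C$ is equivalent to some $SY$. ∎

### 9.2 The Operations on a Type

Identity types make every type a weak ω-groupoid [BG11, Lum10]. In the directed setting we can determine all the definable operations. For a finite simplicial set $K$, let $\bar K$ be the quasi-category it generates.

**Corollary 9.2.** *Let $T$ be the theory, without R7, of one closed type $X$. Every closed type of $T$ is equivalent to $X^K$ for a finite simplicial set $K$, and*
$$\mathrm{Hom}(X^K,X^L)\simeq\mathrm{Fun}(L,\bar K).$$

*Proof.* Put $\Gamma=X^K$. For the formula, it suffices to show that the universal map $\eta:K\to\mathrm{Hom}(\Gamma,X)$ is a weak equivalence.

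Apply Construction 7.3 with $N=T$, with $D$ terminal, and with $p$ picking out $\Gamma$. Then $\mathcal E$ is the category of simplicial sets. Factor $\eta$ as a trivial cofibration $\kappa:K\to K'$ followed by a fibration. Since $T$ is free, the closed type $(X,K')$ determines a section of $T^p\to T$.

The second component of this section is an enriched functor $F$ with $FX=K'$ and a natural map $\alpha:F\to\mathrm{Hom}(\Gamma,-)$. It preserves pullbacks of display maps and, by Step 1, cotensors by shapes. So it preserves finite cotensors, and $\kappa$ is a vertex of $F\Gamma\cong K'^K$ lying over $\mathrm{id}_\Gamma$.

The Yoneda lemma gives $\beta:\mathrm{Hom}(\Gamma,-)\to F$ with $\alpha\beta=\mathrm{id}$ and $\beta_X\eta=\kappa$. Thus $\beta_X$ has both a left and a right inverse in the homotopy category. So $\beta_X$ is a weak equivalence, and then so is $\eta$.

Now let $R$ be the class of contexts equivalent to some $X^K$. It contains $1$ and is closed under cotensors. The quasi-category $\bar K$ is a filtered union of finite inner anodyne extensions of $K$. By the formula, every cospan in $R$ is therefore equivalent to one induced by a span of finite simplicial sets. Its pullback is the cotensor of $X$ by a finite homotopy pushout, so it lies in $R$.

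The submodel $T_R$ of Lemma 5.3 contains $X$. By freeness it is all of $T$. ∎

### 9.3 Variations on the Syntax

Given shapes $\Phi\subset\Psi$, call a theory **$(\Phi\subset\Psi)$-local** if, for every closed type $A$, the type $\langle\Pi_\Psi A\mid a\rangle$ over $a:\Pi_\Phi A$ has a contraction.

**Corollary 9.3.** *The localization of the category of $(\Phi\subset\Psi)$-local theories is equivalent to the full subcategory of $\mathsf{Lex}$ on those objects whose homs $H$ all satisfy $H^\Psi\simeq H^\Phi$ via restriction.*

*Proof.* By Lemma 5.1(5), locality says that $A^\Psi\to A^\Phi$ is an equivalence for every closed $A$. Apply Theorem 8.5. ∎

A quasi-category $H$ satisfies this condition for $\partial\Delta^{n+2}\subset\Delta^{n+2}$ exactly when it is $n$-truncated [CL20, Prop. 3.23]. We obtain the following variants; the last two parallel variations proposed in [ANW23, §10].

- **V1: Bicategorical type theory.** The $(\partial\Delta^3\subset\Delta^3)$-local theories are the internal language of bicategories with finite limits. This is a directed counterpart of Garner's completeness theorem.
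- **V2: Proof-irrelevant reductions.** The inclusion $\partial\Delta^2\subset\Delta^2$ gives finitely complete categories enriched in posets.
- **V3: Undirected type theory.** The inclusion $\{0\}\subset\Delta^1$ gives finitely complete (∞,1)-categories.

**Remark 9.4.** A theory as in V1 yields a comprehension bicategory of Street opfibrations by [ANW23, §7]. Every such comprehension bicategory over a bicategory with finite limits arises in this way, up to equivalence of the base. The two syntaxes differ, however. In that model, the types of [ANW23] are opfibrations, and terms preserve opcartesian cells. The types of $\mathsf{RTT}$ are arbitrary maps, and its terms are arbitrary sections. We make no completeness claim for the calculus $\mathsf{BTT}$ itself.

## 10. Conclusion

The Rezk fragment of simplicial type theory presents exactly the finitely complete (∞,2)-categories, together with their functors and all higher homotopies between them. With function types, it presents exactly the cartesian closed ones. For finite limits, directed type theory thus stands to (∞,2)-categories as Martin-Löf type theory stands to (∞,1)-categories.

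We have not given rules for dependent products along fibrations, for directed univalent universes, or for opposite types. Theorem 8.5 applies to any replete subcategory of $\mathsf{Lex}$, so it identifies the theories whose (∞,2)-categories have a given property of this kind. Matching such properties with strict type formers remains open.
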